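\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rk}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Four cases of Oliver's conjecture]{A short proof of four cases of
Oliver's $p$-group conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliver conjectured that the Thompson subgroup of a finite $p$-group~$S$,
for $p$~odd, lies in a certain characteristic subgroup $\X(S)$. Green,
H\'ethelyi and Mazza proved this when $S/\X(S)$ has class at most four, is
metabelian, has maximal class, or has $p$-rank at most~$p$. We give a short
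proof of their theorem which assumes only textbook facts about $p$-groups.
The first two cases are settled by one argument, which applies whenever
$S/\X(S)$ is centre-by-metabelian.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix an odd prime~$p$. To each finite $p$-group~$S$, Oliver~\cite{Oliver}
attached a characteristic subgroup $\X(S)$. He conjectured that $\X(S)$
contains every elementary abelian subgroup of greatest rank, and so contains
the Thompson subgroup $J(S)$ which they generate. The question on linking
systems that prompted the conjecture has been answered by
Chermak~\cite{Chermak}, but the conjecture itself is known only in special
cases. Green, H\'ethelyi and Lilienthal~\cite{GHL} translated it into a
problem about modules for $S/\X(S)$, and Green, H\'ethelyi and Mazza then
obtained the following result. Our aim is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem~1.1]{GHM}}]
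\label{thm:main}
Let $S$ be a finite $p$-group, where $p$~is odd, and put $G=S/\X(S)$.
Then $J(S)\leq\X(S)$ in each of the following cases:
\begin{enumerate}
\item $G$ has nilpotence class at most four;
\item $G$ is metabelian;
\item $G$ has maximal class;
\item $G$ has $p$-rank at most~$p$.
\end{enumerate}
\end{theorem}

\noindent
As in~\cite{GHM}, we deduce this from two statements about modules. The terms
they use are defined in~\S\ref{section:notation}.

\begin{theorem}
\label{thm:quadratic}
Let $V$ be a faithful $F$-module for the $p$-group~$G$. Then $Z(G)$ contains
a quadratic element in each of the following cases:
\begin{enumerate}
\item\label{enum:cbm}
$G$ is centre-by-metabelian, that is, $G''\leq Z(G)$;
\item\label{enum:max}
$G$ has maximal class.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:rank}
Let $V$ be a faithful $F$-module for the $p$-group~$G$. If
$V(z-1)^{p-1}\neq0$ for every $1\neq z\in Z(G)$, then $G$ has $p$-rank at
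least $p+1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $J(S)\nleq\X(S)$. By Lemma~\ref{lemma:reduction}, $G$ has a
faithful $F$-module~$V$ with $V(z-1)^{p-1}\neq0$ for all $1\neq z\in Z(G)$.
Theorem~\ref{thm:rank} excludes case~(4). As $p-1\geq2$, no element of $Z(G)$
is quadratic. So Theorem~\ref{thm:quadratic} excludes cases (2) and~(3), and
also case~(1), where $G''\leq K_4(G)\leq Z(G)$.
\end{proof}

\noindent
Our tools are known ones: the measuring lemma of Chermak and
Delgado~\cite{CD}, Timmesfeld's replacement theorem~\cite{Timmesfeld}, and
the commutator lemma and the reduction to modules from~\cite{GHL}. We include
their proofs. The savings over earlier treatments are the following.
\begin{itemize}
\item
Offenders in abelian normal subgroups are handled in~\cite[\S4]{GHM} by
studying the conjugates of a minimal offender, and the weak closure method
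of~\cite[\S4]{GHM2} proceeds similarly. We apply replacement to a canonical
subgroup, and the result is normal automatically.
\item
Cases (1) and~(2) have separate proofs in~\cite{GHM}. We run the metabelian
argument modulo the centre, and it then covers both.
Theorem~\ref{thm:quadratic}\,(\ref{enum:cbm}) appears to be new. In another
direction, Duan and An~\cite{DA2} have extended case~(1) to class $p+2$ by a
longer argument.
\item
Theorem~\ref{thm:quadratic}\,(\ref{enum:max}) is due to Duan and
An~\cite{DA1}, as is the dimension count that we use for it. It replaces the
structure theory quoted in~\cite[\S7]{GHM}. They work in the normal closure
of a minimal offender, and need a further argument with a modular lattice to
show that this closure is not~$G$. We work in a maximal subgroup, which
removes that argument.
\item
Most of the proof of case~(4) in~\cite[\S8]{GHM} is an analysis of offenders
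of rank exactly $p-1$. We need none of it, because the second centre adds two
to the rank of any quadratic offender.
\end{itemize}

\noindent
It remains to define the Oliver subgroup. A \emph{$Q$-series} in~$S$ is a
chain $1=Q_0\leq\dots\leq Q_n$ of normal subgroups of~$S$ in which
\[
[\Omega_1(C_S(Q_{i-1})),Q_i;p-1]=1\qquad(1\leq i\leq n),
\]
and $\X(S)$ is the largest subgroup that occurs as the last term of such a
chain.

\emph{Structure of the paper}\quad
After fixing notation in~\S\ref{section:notation}, we prove the measuring
lemma in~\S\ref{section:CD}, the replacement theorem
in~\S\ref{section:offenders} and the commutator lemma
in~\S\ref{section:Z2}. The two parts of Theorem~\ref{thm:quadratic} occupy
\S\ref{section:cbm} and~\S\ref{section:max}, and Theorem~\ref{thm:rank} is
proved in~\S\ref{section:rank}. The reduction to modules is
in~\S\ref{section:reduction}.

\section{Notational conventions}
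\label{section:notation}
\noindent
Groups are finite, and modules are finite-dimensional right modules. We write
$[a,b]=a^{-1}b^{-1}ab$ for group elements, and $[v,g]=v(g-1)$ for a
vector~$v$. Commutators are left-normed, and $[A,B;k]$ means
$[A,B,\ldots,B]$ with $k$~copies of~$B$. The lower central series is
$G=K_1(G)\geq K_2(G)\geq\cdots$, and $Z_2(G)$ is the preimage in~$G$ of the
centre of $G/Z(G)$.

Until the end of~\S\ref{section:rank}, $G$ is a $p$-group with $p$~odd, and
$V$ is a faithful $\f G$-module. Sums of elements of~$G$ are computed in
$\operatorname{End}(V)$.

\begin{defn}
An element $1\neq g\in G$ is \emph{quadratic} if $(g-1)^2=0$. It then has
order~$p$, because $g^p-1=(g-1)^p$. A subgroup~$H$ is \emph{quadratic} if
$[V,H,H]=0$; all its non-identity elements are then quadratic.
\end{defn}

\begin{defn}
For $H\leq G$ put
\[
j(H):=\frac{\abs{H}\abs{C_V(H)}}{\abs{V}}\,.
\]
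An \emph{offender} is an elementary abelian subgroup $E\neq1$ with
$j(E)\geq1$. We call $V$ an \emph{$F$-module} if $G$ contains an offender.
\end{defn}

\noindent
We use two standard facts freely. Every non-trivial normal subgroup of a
$p$-group meets the centre non-trivially. Also, a $p$-group~$H$ acting on an
$\f$-space~$W$ of dimension $d\geq1$ is unitriangular in a suitable basis, so
$[W,H]\neq W$ and $K_d(H)$ acts trivially on~$W$.

\section{A lemma of Chermak and Delgado}
\label{section:CD}

\begin{notn}
For $H\leq G$, let $\M(H)$ be the set of subgroups of~$H$ at which $j$ is
greatest. The maximum is taken over all subgroups of~$H$, including the
trivial one and the non-abelian ones.
\end{notn}

\begin{lemma}[\cite{CD}]
\label{lemma:CD}
Let $H\leq G$.
\begin{enumerate}
\item\label{enum:lattice}
If $K,L\in\M(H)$, then $\langle K,L\rangle$ and $K\cap L$ lie in $\M(H)$, and
$C_V(K\cap L)=C_V(K)+C_V(L)$.
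\item\label{enum:largest}
$\M(H)$ has a largest member~$H^*$, and $N_G(H)$ normalizes it. If $H$
contains an offender, then $j(H^*)\geq1$ and $H^*\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_V(\langle K,L\rangle)=C_V(K)\cap C_V(L)$ and
$C_V(K\cap L)\supseteq C_V(K)+C_V(L)$, so that
\[
\abs{C_V(\langle K,L\rangle)}\abs{C_V(K\cap L)}\geq\abs{C_V(K)}\abs{C_V(L)}.
\]
Multiplying by $\abs{\langle K,L\rangle}\abs{K\cap L}\geq\abs K\abs L$ gives
$j(\langle K,L\rangle)\,j(K\cap L)\geq j(K)\,j(L)$. By maximality, equality
holds at every step. This proves~(\ref{enum:lattice}).

Hence the subgroup $H^*$ generated by all members of $\M(H)$ is itself a
member. It is normalized by $N_G(H)$, since $j$ is invariant under
conjugation. Let $E\leq H$ be an offender. Either $j(H^*)>1=j(1)$, or else
$j(H^*)=j(E)=1$ and so $E\leq H^*$. In both cases $H^*\neq1$.
\end{proof}

\section{Offenders and abelian subgroups}
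\label{section:offenders}
\noindent
The next lemma is Timmesfeld's replacement theorem~\cite{Timmesfeld}, applied
to~$A^*$. The proof is the usual combination of Thompson's counting argument
with the measuring lemma; compare~\cite{CD}.

\begin{lemma}
\label{lemma:replacement}
If an abelian subgroup $A\leq G$ contains an offender, then it contains a
quadratic offender which is normalized by $N_G(A)$. In particular, every
$F$-module has a quadratic offender.
\end{lemma}

\begin{proof}
Put $B=A^*$, $C=C_V(B)$ and $E=C_B(V/C)$. All three are invariant under
$N_G(A)$. Since $[V,E,E]\subseteq[C,B]=0$, the abelian group $E$ is
quadratic, and hence elementary abelian. We must show that $j(E)\geq1$ and
$E\neq1$.

For $v\in V$, let $B_v$ be the stabilizer in~$B$ of $v+C\in V/C$, and let
$W_v$ be the subspace spanned by $C$ and all $[v,b]$ with $b\in B$. The
$B$-orbit of $v+C$ lies in one coset of $W_v/C$, so
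$\abs{B:B_v}\leq\abs{W_v:C}$. Moreover $B_v$ centralizes~$W_v$: as $B$ is
abelian, $[v,b,a]=[v,a,b]=0$ for $a\in B_v$ and $b\in B$. Thus
\[
\abs{B_v}\abs{C_V(B_v)}\geq\abs{B_v}\abs{W_v}\geq\abs B\abs C .
\]
Since $B\in\M(A)$, it follows that $B_v\in\M(A)$ and $C_V(B_v)=W_v$. Now
$E=\bigcap_vB_v$, so Lemma~\ref{lemma:CD} gives $j(E)=j(B)\geq1$ and
\[
C_V(E)=\sum_{v\in V}W_v=C+[V,B].
\]
As $B\neq1$ acts faithfully, $V/C\neq0$, and so $[V/C,B]\neq V/C$. Therefore
$C_V(E)\neq V$, and $E\neq1$.
\end{proof}

\begin{corollary}[{\cite[Theorem~1.4\,(1)]{GHM}}]
\label{cor:normal}
If an abelian normal subgroup of~$G$ contains an offender, then $Z(G)$
contains a quadratic element.
\end{corollary}

\begin{proof}
Lemma~\ref{lemma:replacement} gives a quadratic offender which is normal
in~$G$, and this meets $Z(G)$ non-trivially.
\end{proof}

\section{The second centre}
\label{section:Z2}

\begin{lemma}[{\cite[Lemma~4.1]{GHL}}]
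\label{lemma:commutator}
Let $e,x\in G$ with $e$ quadratic. If $c=[e,x]$ commutes with $e$ and
with~$x$, then $c$ is trivial or quadratic.
\end{lemma}

\begin{proof}
The equation $(g-1)^2=0$ is equivalent to $g+g^{-1}=2$. It holds for~$e$, and
so for the conjugates $e^x=ec$ and $e^{x^{-1}}=ec^{-1}$. Hence
\[
2(c+c^{-1})=(e+e^{-1})(c+c^{-1})=(ec+e^{-1}c^{-1})+(ec^{-1}+e^{-1}c)=4 .
\]
As $p$ is odd, $c+c^{-1}=2$.
\end{proof}

\begin{corollary}
\label{cor:Z2}
If $Z(G)$ contains no quadratic element, then $Z_2(G)$ centralizes every
quadratic element of~$G$ and contains none.
\end{corollary}

\begin{proof}
Let $e$ be quadratic and $x\in G$. If $x$ or $e$ lies in $Z_2(G)$, then
$[e,x]$ is central, and hence trivial by Lemma~\ref{lemma:commutator}. So $e$
centralizes $Z_2(G)$; and if $e$ lay in $Z_2(G)$ then it would be central,
contrary to hypothesis.
\end{proof}

\begin{rk}
The second assertion occurs in the proof of \cite[Lemma~5.1]{GHM}. Both are
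proved for a higher term of the upper central series in~\cite[\S2]{DA2}.
\end{rk}

\section{Centre-by-metabelian groups}
\label{section:cbm}
\noindent
The following proof adapts \cite[\S6]{GHM}, and the use of $Z(EG')$ at the end
is taken from~\cite[\S4]{GHM}. Recall that $[Z_2(G),G']=1$, because
$g\mapsto[c,g]$ is a homomorphism $G\to Z(G)$ for each $c\in Z_2(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}\,(\ref{enum:cbm})]
Suppose that $Z=Z(G)$ contains no quadratic element. By
Lemma~\ref{lemma:replacement} there is a quadratic offender~$E$. We claim
that $E$ centralizes~$G'$.

Assume that some $e\in E$ does not. The group $M=G'Z/Z$ is abelian, so $G$
acts on it through the abelian group $G/G'$. Therefore
\[
xZ\longmapsto[e,x]Z=(x^{-1})^exZ\qquad(x\in G')
\]
is an endomorphism of~$M$ which commutes with the action of~$G$, and its
image is a normal subgroup of $G/Z$. If the image is non-trivial, then it
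meets $Z_2(G)/Z$ non-trivially. If it is trivial, then $[e,x]\in Z$ for all
$x\in G'$. In either case there is an $x\in G'$ with
\[
1\neq c:=[e,x]\in Z_2(G).
\]
Now $c$ commutes with~$x$ since $x\in G'$, and with~$e$ by
Corollary~\ref{cor:Z2}. So $c$ is quadratic by Lemma~\ref{lemma:commutator}.
This contradicts Corollary~\ref{cor:Z2} and proves the claim.

Thus $E\leq Z(EG')$. Since $EG'\trianglelefteq G$, the abelian subgroup
$Z(EG')$ is normal in~$G$, and Corollary~\ref{cor:normal} gives a
contradiction.
\end{proof}

\section{Maximal class}
\label{section:max}
\noindent
Here we apply the dimension count of Duan and An~\cite[\S3]{DA1} inside a
maximal subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}\,(\ref{enum:max})]
Let $G$ have order $p^n$ and class $n-1$. By Corollary~\ref{cor:normal} we
may assume that $G$ is non-abelian. Then $Z=Z(G)$ has order~$p$ and equals
$K_{n-1}(G)$. An offender is abelian, so it lies in a maximal subgroup~$H$
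of~$G$. As $H\trianglelefteq G$, Lemma~\ref{lemma:CD}\,(\ref{enum:largest})
shows that $B=H^*$ is a non-trivial normal subgroup of~$G$ with
\[
\abs{V:C_V(B)}\leq\abs B\leq p^{n-1}.
\]
So the $\f G$-module $V/C_V(B)$ has dimension at most $n-1$, and
$Z=K_{n-1}(G)$ acts trivially on it. Also $Z\leq B$, since $\abs Z=p$. Hence
$[V,Z,Z]\subseteq[C_V(B),B]=0$.
\end{proof}

\section{Rank \emph{p}}
\label{section:rank}
\noindent
For odd~$p$, every non-cyclic $p$-group has a normal elementary abelian
subgroup of order~$p^2$; see \cite[III.7.5]{Huppert}. Like any normal
subgroup of order~$p^2$, it lies in the second centre. The bound $r\geq p-1$
in the next proof is obtained by condensing the argument for
\cite[Lemma~8.2\,(1)]{GHM}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Lemma~\ref{lemma:replacement} there is a quadratic offender~$E$, say of
rank~$r$. Choose $1\neq z\in Z(G)$ in the normal closure of~$E$. Then $z-1$
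acts nilpotently on $V/C_V(E)$, which has dimension at most~$r$. So $E$
centralizes $W=V(z-1)^r$. As $W$ is an $\f G$-submodule, $C_G(W)$ is normal
in~$G$, and therefore contains~$z$. Thus $(z-1)^{r+1}=0$, and the hypothesis
forces $r\geq p-1$.

The hypothesis also shows that no element of $Z(G)$ is quadratic. In
particular $E\nleq Z(G)$, so $G$ is not cyclic, and $Z_2(G)$ contains an
elementary abelian subgroup~$U$ of rank two. By Corollary~\ref{cor:Z2} we
have $[E,U]=1$ and $E\cap U=1$. So $EU$ is elementary abelian of rank
$r+2\geq p+1$.
\end{proof}

\section{The reduction to modules}
\label{section:reduction}
\noindent
The last lemma is one direction of \cite[Theorem~1.2]{GHL}. The first step of
its proof is \cite[Lemma~3.2]{Oliver}.

\begin{lemma}
\label{lemma:reduction}
Let $S$ be a $p$-group with $p$~odd and $J(S)\nleq\X(S)$. Then
$V=\Omega_1(Z(\X(S)))$ is a faithful $F$-module for $G=S/\X(S)$, and
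$V(z-1)^{p-1}\neq0$ for every $1\neq z\in Z(G)$.
\end{lemma}

\begin{proof}
Write $X=\X(S)$ and $C=C_S(X)$. If $z=sX$ is a non-identity element of
$Z(G)$, then $Q=X\langle s\rangle$ is normal in~$S$ and larger than~$X$. It
cannot be appended to a $Q$-series ending in~$X$, so
\begin{equation}
\label{eqn:maximal}
[\Omega_1(C),Q;p-1]\neq1 .
\end{equation}
If $C\nleq X$, then $CX/X$ meets $Z(G)$ non-trivially, and we may take
$s\in C$. Then $Q$ centralizes $C\cap X$, which contains $[C,Q]$. So
$[C,Q,Q]=1$, against~\eqref{eqn:maximal}. Hence $C=Z(X)$ and $\Omega_1(C)=V$.
Now \eqref{eqn:maximal} says that $V(z-1)^{p-1}\neq0$ for every
$1\neq z\in Z(G)$. In particular $C_G(V)\cap Z(G)=1$, so $V$ is faithful.

Finally, choose an elementary abelian subgroup $A\leq S$ of greatest rank
with $A\nleq X$, and put $E=AX/X\neq1$. The group $(A\cap X)V$ is elementary
abelian, so
\[
\abs{A\cap X}\abs E=\abs A\geq\abs{(A\cap X)V}
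=\abs{A\cap X}\abs{V:A\cap V}.
\]
Since $A\cap V\subseteq C_V(E)$, we get $\abs E\geq\abs{V:C_V(E)}$. Thus $E$
is an offender.
\end{proof}

\end{document}
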